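\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\app}{app}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\def\cat{\mathcal}
\def\ii{\mathrm{i}}
\def\Ab{\mathbf{Ab}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}

\title{Which Models of the Linear Lambda Calculus Live in Abelian Groups?}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
We prove that every model of the linear $\lambda$-calculus embeds in a reflexive object of the category of abelian groups, that is, in a group $G$ having $\End(G)$ as a direct summand.
The same statement fails for vector spaces, relations, sup-lattices and pointed cpos.
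The result is an instance of a general embedding theorem: every small closed multicategory, and so every small symmetric monoidal closed category, admits a faithful functor to abelian groups that preserves internal homs.
The group $G$ can be given any uncountable cardinality at least that of the model, whereas a countable $G$ is always a commutative ring with multiplication as application.
It follows that a noncommutative ring isomorphic to the endomorphism ring of its additive group exists in cardinality $\kappa$ if and only if $\kappa$ is uncountable.
Finally, we make the representation exact. Every model is the endomorphism operad of a reflexive object in one fixed category, that of abelian groups with two distinguished subsets, and its linearisation is the endomorphism operad of a reflexive sheaf of abelian groups on the real line.
\end{abstract}

\section{Introduction}
The semantics of the untyped $\lambda$-calculus \cite{B84} begins with a space that contains its own function space.
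Scott found such spaces among the continuous lattices \cite{Scott72}, and later proved that every model is a reflexive object in some Cartesian closed category \cite{Scott80}.
These two results are of a different nature.
In the first, the category has an independent mathematical life, but only particular models are obtained.
In the second, all models are obtained, but the category is manufactured from the model.
Hyland's account through clones and presheaves \cite{H17} is also of the second kind.

For the \emph{linear} $\lambda$-calculus, in which every variable is used exactly once, the ambient categories are symmetric monoidal closed \cite{J93}.
De Faveri \cite{DF26} has recently shown that three notions of model for this calculus agree: algebras for the operad of linear terms, linear $\lambda$-algebras, and semiclosed operads.
He also represents each model as a reflexive object in a category of presheaves, which again depends on the model.
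His paper opens with the standing question of whether models can be realised in naturally occurring categories instead.

We answer this question for the linear calculus.
The category we use is the prototype of all closed categories, the category $\Ab$ of abelian groups.
A reflexive object in $\Ab$ is a group $G$ with additive maps $\rho:G\to\End(G)$ and $\sigma:\End(G)\to G$ such that $\rho\circ\sigma=\id$.
Linear $\lambda$-terms then denote multilinear maps in the ordinary sense.
We prove that \emph{every model of the linear $\lambda$-calculus embeds in such a group}.
The typed statement behind this is that every small closed multicategory embeds in $\Ab$, with $A\multimap B$ sent to the group of \emph{all} homomorphisms from the image of $A$ to the image of $B$.
The difficulty lies in the word ``all'': the groups must carry the given operations and have no homomorphisms besides those that the calculus can name.

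\subparagraph*{Content of the paper}
Section~2 collects the preliminaries.
In Section~3 we adjoin uncountably many indeterminates to a closed multicategory and show that a linear map is an application $a\mapsto ta$ as soon as it preserves the kernels of substitutions.
In Section~4 we replace these kernels by countably many ideals, and encode the ideals in the additive structure by means of $p$-adic numbers.
This gives the embedding theorem (Theorem~\ref{thm:embedding}) and the representation of all models in abelian groups (Theorem~\ref{thm:scott}).
In Section~5 we prove that countable reflexive groups give only commutative models (Theorem~\ref{thm:countable}), so that our bound on the cardinality is optimal.
In Section~6 we turn the embedding into an isomorphism, still within a category that does not depend on the model (Theorems~\ref{thm:exact} and~\ref{thm:sheaves}).

\subparagraph*{Related work}
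Reflexive objects for substructural calculi go back to Jacobs \cite{J93}, and their operadic description to Hyland \cite{H17} and Hasegawa \cite{H23}.
Nester \cite{N26} proves a planar version of Scott's representation theorem by splitting idempotents.
In the typed case, Soloviev \cite{Sol97} showed that vector spaces detect equality of maps in \emph{free} symmetric monoidal closed categories.
Our theorem allows arbitrary constants and equations, including those of the untyped calculus, for which vector spaces do not suffice.
Prze\'zdziecki \cite{P14} embeds the category of graphs almost fully in $\Ab$, but his theorem does not concern closed structure.

The closest earlier work belongs to abelian group theory.
Fuchs \cite[Problem~45]{F58} asked for the rings $R$ that are isomorphic to the endomorphism ring of their additive group $R^+$, and Schultz \cite{Sch73} asked whether they can be noncommutative.
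G\"obel and Shelah \cite{GS06} constructed noncommutative examples under a diamond principle.
With Herden \cite{GHS09} they then did so in ZFC, using a black box, in cardinalities $\kappa$ with $\kappa^{\aleph_0}=\kappa$.
Their idea of starting from linear combinations of $\lambda$-terms in many indeterminates is also ours.
They start from a free term model, whereas we start from an arbitrary typed or untyped one. We use no prediction principle, and we determine all the possible cardinalities.
On the other hand, we do not obtain the freeness properties of their examples.
Feigelstock, Hausen and Raphael \cite{FHR} proved that a torsion-free group of finite rank which maps onto its endomorphism group is the additive group of an $E$-ring. Theorem~\ref{thm:countable} reaches this conclusion for all countable groups when the map splits.
Among our tools, algebraically independent $p$-adic numbers come from Corner \cite{C63}, rigid systems of subspaces from \cite{Sh74,C89,GM90}, and the idea of rigidifying a polynomial ring through countably many ideals from \cite{GHS11}.

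\section{Preliminaries}
We work in ZFC and write $\NN$ for the set of nonnegative integers.
Tensor products of vector spaces are taken over $\QQ$.

\subsection{Closed multicategories}
All multicategories and operads in this paper are symmetric.
We write $\cat M(A_1,\dots,A_n;B)$ for the sets of morphisms of a multicategory $\cat M$, and $f(g_1,\dots,g_n)$ for composition.
The elements of $\cat M(;B)$ are the \emph{points} of $B$.
If $\cat M$ is small, $|\cat M|$ denotes the number of its morphisms.

\begin{definition}[cf.\ \cite{M12}]
A multicategory $\cat M$ is \emph{closed} if for all objects $A,B$ there are an object $A\multimap B$ and a morphism $\ev\in\cat M(A\multimap B,A;B)$ such that $f\mapsto\ev(f,1)$ is a bijection
\[ \cat M(\Gamma;A\multimap B)\to\cat M(\Gamma,A;B) \]
for every list of objects $\Gamma$.
A multifunctor $F$ between closed multicategories is \emph{closed} if the transpose $F(A\multimap B)\to(FA\multimap FB)$ of $F(\ev)$ is always an isomorphism.
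\end{definition}

A symmetric monoidal closed category is a closed multicategory whose morphisms are the maps $A_1\otimes\cdots\otimes A_n\to B$, and multifunctors between such categories are the lax symmetric monoidal functors.
In $\Ab$ the morphisms are the multilinear maps, the points are the elements, and $A\multimap B=\Hom(A,B)$.
A multifunctor from $\cat M$ to sets, abelian groups or vector spaces is also called an \emph{$\cat M$-algebra}.
In an $\cat M$-algebra we write $ta$ for $\ev(t,a)$.

\begin{remark}\label{rem:points}
A closed multifunctor commutes with the bijections $\cat M(\Gamma;A\multimap B)\simeq\cat M(\Gamma,A;B)$.
By induction on the arity, it is therefore faithful if it is injective on points, and fully faithful if it is bijective on points.
\end{remark}

\subsection{Semiclosed operads}
An operad $O$ is \emph{semiclosed} if it is equipped with maps $r:O(n)\to O(n+1)$ and $s:O(n+1)\to O(n)$, for $n\in\NN$, that commute with permutation of and composition in the first $n$ arguments, and satisfy $r\circ s=\id$.
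It is \emph{extensional} if also $s\circ r=\id$.
Morphisms of semiclosed operads preserve $r$ and $s$, and an \emph{embedding} is a morphism that is injective in each arity.
We put $\app:=r(1)$, so that $r(f)=\app(f,1)$.

Linear $\lambda$-terms modulo $\beta$ form a semiclosed operad $L$, where $r$ applies a term to a new variable and $s$ abstracts the last variable.
Modulo $\beta\eta$ they form an extensional one, $L_\eta$.
By \cite{DF26}, the functor $O\mapsto O(0)$ is an equivalence between semiclosed operads and \emph{linear $\lambda$-algebras}, and the latter form a finitely axiomatised variety of $\mathbf{BCI}$-algebras.
We take semiclosed operads as our models, and use this equivalence only in Corollary~\ref{cor:bci}.

\begin{definition}
An object $U$ of a closed multicategory $\cat M$ is \emph{linear reflexive} if it is equipped with morphisms $\rho:U\to(U\multimap U)$ and $\sigma:(U\multimap U)\to U$ such that $\rho\circ\sigma=\id$.
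Its \emph{endomorphism operad} $O_U$ has $O_U(n):=\cat M(U,\dots,U;U)$, with $n$ arguments.
It is semiclosed, with $r(f):=\ev(\rho(f),1)$ and $s(g):=\sigma(\hat g)$, where $\hat g$ is the transpose of $g$.
\end{definition}

For abelian groups this notion is unrelated to reflexivity in the sense of double duals.
A closed multifunctor $F$ makes $FU$ linear reflexive and induces a morphism of semiclosed operads $O_U\to O_{FU}$.
The next lemma is the linear form of Scott's category of retracts \cite{Scott80,N26}; a proof is given in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:retracts}
Every semiclosed operad $O$ is the endomorphism operad of a linear reflexive object $U$ in a small closed multicategory $\cat M$ with $|\cat M|\le|O|+\aleph_0$.
If $O$ is extensional, then $\rho$ is an isomorphism.
\end{lemma}

\subsection{Rigid systems of subspaces}
The only substantial external result that our construction needs is the following.

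\begin{theorem}[G\"obel and May \cite{GM90}]\label{thm:four}
For every infinite cardinal $\kappa$, a $\QQ$-vector space of dimension $\kappa$ has four subspaces such that every linear endomorphism mapping each of them into itself is a scalar multiple of the identity.
\end{theorem}

The method is due to Shelah \cite{Sh74}.
The number four plays no role below, and Corner's version with five subspaces \cite{C89} would serve equally well.

\section{Polynomials over a closed multicategory}
Until the end of Section~\ref{sec:groups} we fix a small closed multicategory $\cat M$ and an uncountable cardinal $\kappa\ge|\cat M|$.
We choose pairwise disjoint sets $X_A$ of cardinality $\kappa$, one for each object $A$, and call their elements \emph{indeterminates}.

\subsection{Fresh indeterminates}
A \emph{term} of type $B$ is a tuple $[f;x_1,\dots,x_n]$ with $f\in\cat M(A_1,\dots,A_n;B)$ and $x_i\in X_{A_i}$, taken up to simultaneous permutation of the arguments of $f$ and of the $x_i$.
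The $x_i$ need not be distinct.
The sets $P(B)$ of terms have cardinality $\kappa$, and they form the free $\cat M$-algebra on the indeterminates, with
\[ g([f_1;\vec x_1],\dots,[f_k;\vec x_k]):=[g(f_1,\dots,f_k);\vec x_1,\dots,\vec x_k]. \]
We identify an indeterminate $x$ with $[1;x]$, and $\cat M(;B)$ with the set of terms in $P(B)$ without indeterminates.

Let $V(B)$ be the $\QQ$-vector space with basis $P(B)$.
Extending the operations multilinearly, we obtain the free $\cat M$-algebra $V$ in vector spaces on the indeterminates.
If $W$ is a vector space, an element of $W\otimes V(B)$ is a finite sum $\sum_b w_b\otimes b$ over terms $b$, with uniquely determined \emph{coefficients} $w_b\in W$.
An indeterminate is \emph{fresh} for this element if it occurs in no $b$ with $w_b\neq0$.
All but finitely many indeterminates are fresh for a given element.
For $t\in W\otimes V(A\multimap B)$ and $a\in V(A)$, the application $ta\in W\otimes V(B)$ is defined by linearity.

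\begin{lemma}\label{lem:fresh}
Let $W$ be a vector space.
\begin{enumerate}
\item For $y\in X_A$, the map $b\mapsto by$ is a bijection from the terms of type $A\multimap B$ in which $y$ does not occur to the terms of type $B$ in which $y$ occurs exactly once.
\item If $y\in X_A$ is fresh for $t\in W\otimes V(A\multimap B)$, then $t$ and $ty$ have the same nonzero coefficients. In particular, $ty=0$ implies $t=0$.
\item Let $(t_i)_i$ be a family in $W\otimes V(A\multimap B)$. If for each $y\in X_A$ only finitely many $t_iy$ are nonzero, then only finitely many $t_i$ are nonzero.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map sends $[f;\vec x]$ to $[\ev(f,1);\vec x,y]$.
A term containing $y$ exactly once can be written as $[g;\vec x,y]$, and two such expressions of the same term differ by a permutation that fixes the last place.
The claim follows because $f\mapsto\ev(f,1)$ is bijective and commutes with these permutations.

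(2) This is immediate from (1).

(3) Otherwise choose countably infinitely many nonzero $t_i$.
Since $X_A$ is uncountable, some $y\in X_A$ is fresh for all of them, and (2) gives a contradiction.
\end{proof}

\subsection{A characterisation of the applications}
If $S$ is a commutative $\QQ$-algebra, the spaces $S\otimes V(A)$ form an $\cat M$-algebra $S\otimes V$ whose operations are $S$-multilinear.
It contains $V$ as $1\otimes V$.

\begin{definition}\label{def:ideal}
An \emph{ideal} $I$ of $S\otimes V$ is a family of $\QQ$-subspaces $I(A)\subseteq S\otimes V(A)$ such that:
\begin{enumerate}
\item $f(a_1,\dots,a_n)\in I(B)$ whenever $f\in\cat M(A_1,\dots,A_n;B)$, each $a_i$ lies in $S\otimes V(A_i)$, and some $a_i$ lies in $I(A_i)$;
\item if $t\in S\otimes V(A\multimap B)$ and $ty\in I(B)$ for all $y\in X_A$, then $t\in I(A\multimap B)$.
\end{enumerate}
A linear map $h:S\otimes V(A)\to S\otimes V(B)$ \emph{preserves} $I$ if $h(I(A))\subseteq I(B)$.
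\end{definition}

An intersection of ideals is an ideal.
By Lemma~\ref{lem:fresh}(2), $\mathfrak a\otimes V$ is an ideal for every ideal $\mathfrak a$ of the ring $S$, including $\mathfrak a=0$.

Let $x\in X_C$ be fresh for $a\in V(C)$.
By freeness, there is a unique endomorphism $u\mapsto u[a/x]$ of the algebra $V$ that sends $x$ to $a$ and fixes the other indeterminates.
We call its kernel a \emph{substitution kernel}.
It contains $x-a$, and it is an ideal of $V$.
Indeed, condition (1) is clear. For (2), take $y\ne x$ fresh for $t[a/x]$ and apply Lemma~\ref{lem:fresh}(2) to $(ty)[a/x]=t[a/x]\,y$.

\begin{proposition}\label{prop:polynomial}
Let $W$ be a vector space and let $h:V(A)\to W\otimes V(B)$ be a linear map such that $h(K(A))\subseteq W\otimes K(B)$ for every substitution kernel $K$.
Then there is $t\in W\otimes V(A\multimap B)$ such that $h(a)=ta$ for all $a\in V(A)$.
\end{proposition}
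\begin{proof}
Assume first that $W=\QQ$.
Applying $h$ to $x-a$, we find that
\begin{equation}\label{eq:subst}
h(a)=h(x)[a/x]\qquad\text{whenever $x\in X_A$ is fresh for $a$ and for $h(a)$.}
\end{equation}
Fix a countably infinite set $D\subseteq X_A$.
Let $Z$ be the set of those $x\in X_A\setminus D$ that are fresh for $h(y)$ for all $y\in D$.
Its complement in $X_A$ is countable, so $Z$ is infinite.

Let $x\in Z$ and write $h(x)=\sum_d u_d$, where $u_d$ collects the terms in which $x$ occurs exactly $d$ times.
Choose $y\in D$ fresh for $h(x)$.
By \eqref{eq:subst}, applied to $2y$ and to $y$,
\[ \sum_d 2^d u_d[y/x]=h(2y)=2h(y)=\sum_d 2u_d[y/x]. \]
Substituting $x$ back for $y$ gives $\sum_d(2^d-2)u_d=0$, and hence $h(x)=u_1$.
By Lemma~\ref{lem:fresh}(1), we have $h(x)=t_xx$ for some $t_x\in V(A\multimap B)$ for which $x$ is fresh.

Now \eqref{eq:subst} gives $h(y)=t_xy$ for all $x\in Z$ and all $y\in D$.
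Given $x,x'\in Z$, we choose $y\in D$ fresh for $t_x-t_{x'}$ and conclude that $t_x=t_{x'}$.
Call this common value $t$.
For an arbitrary $a\in V(A)$, choose $x\in Z$ fresh for $a$ and $h(a)$.
Then $h(a)=(tx)[a/x]=ta$.

For a general $W$, take a basis $(w_i)_i$ and write $h(a)=\sum_i w_i\otimes h_i(a)$.
Each $h_i$ preserves the substitution kernels, so $h_i(a)=t_ia$ for some $t_i$.
By Lemma~\ref{lem:fresh}(3) almost all $t_i$ vanish, and $t:=\sum_i w_i\otimes t_i$ is as required.
\end{proof}

\section{The embedding theorem}
An abelian group can record countably many subspaces in its $p$-adic structure, but there are $\kappa$ substitution kernels to record.
We first extend the scalars so that countably many ideals suffice.

\subsection{Countably many ideals}
Enumerate the substitution kernels, possibly with repetitions, as $(K_i)_{i<\kappa}$.
Let
\[ S:=\QQ[\tau_l,\ \nu_{k,i} : k,l\in\NN,\ i<\kappa]\,\big/\,(\nu_{k,i}\nu_{k,j}:k\in\NN,\ i,j<\kappa), \qquad Y:=S\otimes V. \]
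We say that $\nu_{k,i}$ has \emph{level} $k$.
The monomials with at most one factor of each level form a basis of $S$, and we call them \emph{basic}.
Let $N_{k,0}\subseteq S$ be the span of the $\nu_{k,i}$ for $i<\kappa$.
Choose subspaces $N_{k,1},\dots,N_{k,4}$ of $N_{k,0}$ as in Theorem~\ref{thm:four}.
We consider the following countable list of ideals of $Y$:
\begin{align}
&(\tau_l-c)S\otimes V && \text{for } l\in\NN \text{ and } c\in\NN\cup\{\nu_{k,0}:k\in\NN\}, \label{eq:first}\\
&N_{k,j}S\otimes V && \text{for } k\in\NN \text{ and } 0\le j\le4, \label{eq:second}\\
&J_k:=\textstyle\bigoplus_{i<\kappa}\nu_{k,i}S\otimes K_i && \text{for } k\in\NN. \label{eq:third}
\end{align}
A sum $\sum_\mu\mu\otimes b_\mu$ over basic monomials lies in $J_k$ exactly when $b_\mu\in K_i$ for all $\mu$ having the factor $\nu_{k,i}$, and $b_\mu=0$ for all $\mu$ having no factor of level $k$.
Hence $J_k$ inherits condition (2) of Definition~\ref{def:ideal} from the ideals $K_i$ and $0$ of $V$.
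Condition (1) is clear.

\begin{proposition}\label{prop:countable}
Let $h:Y(A)\to Y(B)$ be a $\QQ$-linear map that preserves the ideals \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third}.
Then there is $t\in Y(A\multimap B)$ such that $h(a)=ta$ for all $a\in Y(A)$.
\end{proposition}
\begin{proof}
\emph{Step 1: $h$ commutes with every $\tau_l$ and every $\nu_{k,0}$.}
Fix $w\in Y(A)$ and put $\Delta(c):=h(cw)-c\,h(w)$ for $c\in S$.
The map $\Delta$ is $\QQ$-linear and vanishes on $\QQ$.
If $h$ preserves $cS\otimes V$, then $\Delta(c)$ is divisible by $c$.
So $\Delta(\tau_l)=\Delta(\tau_l-n)$ is divisible by $\tau_l-n$ for every $n\in\NN$.
As a polynomial in $\tau_l$ with coefficients in a vector space, it has infinitely many roots, and so it is zero.
Consequently $\Delta(\nu_{k,0})=-\Delta(\tau_l-\nu_{k,0})$ is divisible by $\tau_l-\nu_{k,0}$ for every $l$.
Choose $l$ such that $\tau_l$ does not occur in $\Delta(\nu_{k,0})$.
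Substituting $\nu_{k,0}$ for $\tau_l$ shows that $\Delta(\nu_{k,0})=0$.

\emph{Step 2: $h$ is $S$-linear.}
Fix $k$ and write $N:=N_{k,0}$ and $\nu:=\nu_{k,0}$.
Let $S'$ be the span of the basic monomials with no factor of level $k$, and put $Y':=S'\otimes V$.
Then $Y=Y'\oplus(N\otimes Y')$, and the ideals \eqref{eq:second} of level $k$ are the $N_{k,j}\otimes Y'$.
In particular $h$ maps $N\otimes Y'(A)$ into $N\otimes Y'(B)$.

Let $w\in Y'(A)$, and let $v\in Y'(B)$ be the coordinate of $h(\nu w)$ at $\nu$ with respect to the basis $(\nu_{k,i})_i$ of $N$.
For every linear form $\xi$ on $Y'(B)$, the map $n\mapsto(\id\otimes\xi)(h(nw))$ is an endomorphism of $N$ that preserves $N_{k,1},\dots,N_{k,4}$.
It is therefore a scalar, and evaluating at $\nu$ shows that the scalar is $\xi(v)$.
As $\xi$ is arbitrary, $h(nw)=nv$ for all $n\in N$.
Taking $n=\nu$ and using Step~1, we get $\nu(h(w)-v)=0$, that is, $h(w)-v\in N\otimes Y'(B)$.
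Since $N$ annihilates this space, $h(nw)=nv=n\,h(w)$ for all $n\in N$.
The same equality holds for $w\in N\otimes Y'(A)$, because both sides vanish.
Thus $h$ commutes with all the generators of $S$.

\emph{Step 3: conclusion.}
Let $a\in K_i(A)$ and write $h(a)=\sum_\mu\mu\otimes b_\mu$.
Choose $k$ such that none of the finitely many $\mu$ in this sum has a factor of level $k$.
Since $\nu_{k,i}a\in J_k(A)$, Step~2 gives
\[ \sum_\mu\nu_{k,i}\mu\otimes b_\mu=h(\nu_{k,i}a)\in J_k(B). \]
The $\nu_{k,i}\mu$ are distinct basic monomials, so every $b_\mu$ lies in $K_i(B)$.
Hence the restriction of $h$ to $V(A)$ satisfies the hypothesis of Proposition~\ref{prop:polynomial} with $W=S$.
We obtain $t\in Y(A\multimap B)$ with $h(a)=ta$ for $a\in V(A)$, and then for $a\in Y(A)$ by $S$-linearity.
\end{proof}

\subsection{From ideals to abelian groups}\label{sec:groups}
Enumerate the ideals \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third} as $(I_j)_{j\in\NN}$.
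Fix a prime $p$.
Since the ring $\ZZ_p$ of $p$-adic integers is uncountable, it contains elements $(\pi_j)_{j\in\NN}$ that are algebraically independent over $\QQ$.
For a monomial $m$ in the $\pi_j$, let $I[m]$ be the intersection of the $I_j$ such that $\pi_j$ occurs in $m$, with $I[1]:=Y$.

The $\cat M$-algebra $\QQ_p\otimes Y$ has $\QQ_p$-multilinear operations.
The elements $\mu\otimes b$, with $\mu$ a basic monomial and $b\in P(A)$, form a $\QQ_p$-basis of $\QQ_p\otimes Y(A)$.
Let $\Lambda(A)$ be the $\ZZ$-span of this basis, and $\Lambda_p(A)$ its $\ZZ_p$-span.
Inside $\QQ_p\otimes Y(A)$ we define
\begin{equation}\label{eq:G}
\mathcal R(A):=\bigoplus_m m\,I[m](A),\qquad G(A):=\mathcal R(A)\cap\Lambda_p(A).
\end{equation}
The sum is direct because the monomials $m$ are linearly independent over $\QQ$.
The set $\mathcal R(A)$ is a $\QQ$-vector space of dimension $\kappa$ containing $Y(A)$, and each of its elements has a multiple by a power of $p$ in $G(A)$.
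We have $P(A)\subseteq\Lambda(A)\subseteq G(A)$, and $G(A)$ is a torsion-free abelian group of cardinality $\kappa$.

\begin{lemma}\label{lem:algebra}
The groups $G(A)$ are closed under the operations of $\cat M$, and so they form a multifunctor $G:\cat M\to\Ab$.
\end{lemma}
\begin{proof}
An operation sends a tuple of basis elements to a basis element or to $0$, so $\Lambda_p$ is closed under the operations.
For $\mathcal R$, let $a_i\in I[m_i](A_i)$ and $m:=m_1\cdots m_n$.
Then $f(m_1a_1,\dots,m_na_n)=m\,f(a_1,\dots,a_n)$.
If $\pi_j$ occurs in $m$, it occurs in some $m_i$. Then $a_i\in I_j(A_i)$, and hence $f(a_1,\dots,a_n)\in I_j(B)$.
So $f(a_1,\dots,a_n)\in I[m](B)$.
\end{proof}

\begin{lemma}\label{lem:extend}
Every homomorphism $h:G(A)\to G(B)$ extends to a $\QQ_p$-linear map $\bar h:\QQ_p\otimes Y(A)\to\QQ_p\otimes Y(B)$, and $\bar h(\mathcal R(A))\subseteq\mathcal R(B)$.
\end{lemma}
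\begin{proof}
Let $\bar h$ be the $\QQ_p$-linear map that agrees with $h$ on the basis.
It agrees with $h$ on $\Lambda(A)$ and maps $\Lambda_p(A)$ into $\Lambda_p(B)$.
Let $g\in G(A)$ and $n\in\NN$.
Approximating the coordinates of $g$ by integers, we write $g=a+p^ng'$ with $a\in\Lambda(A)$ and $g'\in\Lambda_p(A)$.
Since $\mathcal R(A)$ is a $\QQ$-vector space containing $g$ and $a$, we have $g'\in G(A)$.
Therefore
\[ h(g)-\bar h(g)=p^n(h(g')-\bar h(g'))\in p^n\Lambda_p(B). \]
This holds for every $n$, so $h(g)=\bar h(g)$.
The last assertion follows because $G(A)$ spans $\mathcal R(A)$ over $\QQ$.
\end{proof}

\begin{proposition}\label{prop:closed}
The map $G(A\multimap B)\to\Hom(G(A),G(B))$ that sends $t$ to $a\mapsto ta$ is an isomorphism.
\end{proposition}
\begin{proof}
It is injective by Lemma~\ref{lem:fresh}(2), applied with $W=\QQ_p\otimes S$.
Let $h:G(A)\to G(B)$ be a homomorphism.
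By Lemma~\ref{lem:extend}, for $a\in Y(A)$ there is a unique finite expansion
\[ \bar h(a)=\sum_m m\,h_m(a),\qquad h_m(a)\in I[m](B), \]
and each $h_m:Y(A)\to Y(B)$ is $\QQ$-linear.

Let $a\in I_j(A)$.
Then $\pi_ja\in\mathcal R(A)$, so $\bar h(\pi_ja)=\sum_m\pi_jm\,h_m(a)$ lies in $\mathcal R(B)$.
Comparing coefficients, we get $h_m(a)\in I[\pi_jm](B)\subseteq I_j(B)$.
Thus every $h_m$ preserves every $I_j$.
By Proposition~\ref{prop:countable}, there is $t_m\in Y(A\multimap B)$ such that $h_m(a)=t_ma$ for all $a$.

Since $t_my\in I[m](B)$ for all $y\in X_A$, Definition~\ref{def:ideal}(2) gives $t_m\in I[m](A\multimap B)$.
By Lemma~\ref{lem:fresh}(3), almost all $t_m$ vanish.
So $t:=\sum_m m\,t_m$ belongs to $\mathcal R(A\multimap B)$.
The $\QQ_p$-linear maps $\bar h$ and $a\mapsto ta$ agree on $Y(A)$, and hence everywhere.
Finally, choose $y\in X_A$ fresh for $t$.
Then $ty=h(y)\in\Lambda_p(B)$, and Lemma~\ref{lem:fresh}(2) gives $t\in\Lambda_p(A\multimap B)$.
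Hence $t\in G(A\multimap B)$.
\end{proof}

The multifunctor $G$ is injective on points, since $\cat M(;A)\subseteq P(A)\subseteq G(A)$.
By Proposition~\ref{prop:closed} and Remark~\ref{rem:points}, we have proved the following.

\begin{theorem}\label{thm:embedding}
Let $\cat M$ be a small closed multicategory and let $\kappa\ge|\cat M|$ be uncountable.
There is a faithful closed multifunctor $G:\cat M\to\Ab$ such that every $G(A)$ is torsion-free of cardinality $\kappa$.
In particular, every small symmetric monoidal closed category admits a faithful lax symmetric monoidal functor to $\Ab$ that preserves internal homs.
\end{theorem}

\begin{remark}
The word ``lax'' cannot be removed.
Every commutative monoid is a symmetric monoidal closed category with one object, and a faithful strong monoidal functor to $\Ab$ would embed it in the multiplicative monoid of $\ZZ$.
\end{remark}

\subsection{Scott's representation theorem in abelian groups}

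\begin{theorem}\label{thm:scott}
Let $O$ be a semiclosed operad and let $\kappa\ge|O|$ be uncountable.
There are a linear reflexive torsion-free abelian group $G$ of cardinality $\kappa$ and an embedding of semiclosed operads $O\to O_G$.
If $O$ is extensional, then $\rho:G\to\End(G)$ can be taken to be an isomorphism.
\end{theorem}
\begin{proof}
Write $O=O_U$ as in Lemma~\ref{lem:retracts}, and take the image of $U$ under the multifunctor of Theorem~\ref{thm:embedding}.
\end{proof}

For example, given any constants and any set of linear equations, the linear terms modulo provable equality form a semiclosed operad.
So there is an interpretation in a single abelian group that validates exactly the provable equations.
The theorem also gives a concrete meaning to the axioms of \cite{DF26}.

\begin{corollary}\label{cor:bci}
A $\mathbf{BCI}$-algebra is a linear $\lambda$-algebra if and only if it embeds in the $\mathbf{BCI}$-algebra of a linear reflexive abelian group.
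\end{corollary}
\begin{proof}
A linear $\lambda$-algebra is isomorphic to some $O(0)$, which embeds in $O_G(0)=G$.
Conversely, $O_G(0)$ is a linear $\lambda$-algebra, and a variety is closed under subalgebras.
\end{proof}

\begin{remark}\label{rem:others}
The customary categories of linear semantics do not have this property.
A vector space of dimension greater than $1$ is never linear reflexive, because its space of endomorphisms has larger dimension.
Next let $U$ be linear reflexive in the category of sup-lattices, or of pointed cpos and strict continuous maps.
We claim that its points satisfy
\[ \lambda z.zaa=\lambda z.zbb\quad\Longrightarrow\quad a=b. \]
Suppose that $a\not\le b$.
Let $\varphi(x,y):=a$ if $x\not\le b$ and $y\not\le b$, and $\varphi(x,y):=\bot$ otherwise.
Then $\varphi\in O_U(2)$, and the point $z:=s(s(\varphi))$ satisfies $zaa=a\ne\bot=zbb$.
This proves the claim.
It also covers sets and relations, which form the full closed subcategory of powersets among sup-lattices.
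The implication fails in the model with $O(n)=\ZZ/2\ZZ$ for all $n$, where composition is addition and $r=s=\id$.
So neither this model nor its product with $L$ embeds in a linear reflexive object of these categories.
\end{remark}

\section{Countable reflexive groups}
We now show that the cardinal $\kappa$ in Theorem~\ref{thm:scott} cannot be taken countable, even for the term model $L$.
Recall that an \emph{$E$-ring} is a commutative unital ring in which every additive endomorphism is multiplication by an element \cite{Sch73}.
Its additive group is linear reflexive, with multiplication as application, and every linear $\lambda$-term then denotes the product of its free variables.

Let $G$ be a countable linear reflexive abelian group.
We write $xy:=\rho(x)(y)$ and $\ii:=\sigma(\id)$, so that $\ii x=x$.

\begin{lemma}\label{lem:pi}
There is $m\ge1$ such that $\End(G)$ satisfies the standard identity
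\begin{equation}\label{eq:standard}
\sum_{\gamma}\sgn(\gamma)\,T_{\gamma1}\circ\cdots\circ T_{\gamma m}=0,
\end{equation}
where $\gamma$ ranges over the permutations of $\{1,\dots,m\}$.
\end{lemma}
\begin{proof}
We first find a finite set $F\subseteq G$ on which no nonzero endomorphism vanishes.
Suppose that there is none.
Then we can recursively choose finite sets $F_0\subseteq F_1\subseteq\cdots$ with union $G$, and endomorphisms $f_k$ that vanish on $F_k$ but not on $F_{k+1}$.
For each $Z\subseteq\NN$ the sum $\sum_{k\in Z}f_k$ is pointwise finite, and so defines an endomorphism.
If $k$ is the least element in which $Z$ and $Z'$ differ, the two sums differ on $F_{k+1}$.
So $\End(G)$ is uncountable, although $\sigma$ embeds it in $G$. This is a contradiction.

Let $m:=|F|+1$.
By treating one argument at a time, we see that a multilinear map $G^m\to G$ which vanishes on $F^m$ is zero.
For each $z\in G$, the map
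\[ (x_1,\dots,x_m)\mapsto\sum_\gamma\sgn(\gamma)\,x_{\gamma1}(x_{\gamma2}(\cdots(x_{\gamma m}z)\cdots)) \]
is multilinear and vanishes whenever two arguments are equal.
So it vanishes on $F^m$, and hence everywhere.
Since $\rho$ is surjective, \eqref{eq:standard} follows.
\end{proof}

The next proof is a variant of the staircase argument which shows that large matrix rings do not satisfy a given standard identity \cite{AL50}.

\begin{theorem}\label{thm:countable}
Every countable linear reflexive abelian group is an $E$-ring, with application as multiplication.
\end{theorem}
\begin{proof}
Take $m$ as in Lemma~\ref{lem:pi}, and let $H:=O_G(m+1)$ be the group of multilinear maps $G^{m+1}\to G$.
The maps $r$ and $s$ of $O_G$ are additive, so $H$ is a direct summand of $O_G(0)=G$.
Hence $\End(H)$ also satisfies \eqref{eq:standard}.

For $1\le j\le m$, define $T_j\in\End(H)$ by $T_j\varphi:=\varphi-\varphi'$, where $\varphi'$ is $\varphi$ with its arguments $j$ and $j+1$ exchanged.
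Fix $a\in G$.
For $1\le j\le m+1$, define $\varepsilon_j:H\to G$ by $\varepsilon_j(\varphi):=\varphi(\ii,\dots,\ii,a,\ii,\dots,\ii)$, with $a$ in place $j$.
Put $\delta_j:=\varepsilon_j-\varepsilon_{j+1}$.
Then $\varepsilon_jT_j=\delta_j$, and $\varepsilon_jT_l=0$ for $l>j$.
It follows that $\delta_jT_{j+1}=-\delta_{j+1}$, and $\delta_jT_l=0$ for $l>j+1$.
Reading the composite $\varepsilon_1T_{\gamma1}\cdots T_{\gamma m}$ from left to right, we see that it vanishes unless $\gamma$ is the identity, in which case it is $\pm\delta_m$.
So \eqref{eq:standard} gives $\varepsilon_m=\varepsilon_{m+1}$.

For $f\in\End(G)$, apply this equality to $\varphi(x_1,\dots,x_{m+1}):=x_1(x_2(\cdots(x_m\,f(x_{m+1}))\cdots))$.
We obtain
\[ f(a)=a\,f(\ii)\qquad\text{for all $a\in G$ and $f\in\End(G)$.} \]
With $f=\id$ this reads $a\ii=a$.
With $f=\rho(b)$ it then gives $ba=ab$.
With $f=\rho(b)\circ\rho(c)$ it gives $b(ca)=a(bc)=(bc)a$.
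Thus $G$ is a commutative ring with unit $\ii$, and every $f$ is multiplication by $f(\ii)$.
\end{proof}

Together with Theorem~\ref{thm:scott}, this determines the cardinalities of the noncommutative rings in Fuchs' problem.

\begin{corollary}\label{cor:spectrum}
For a cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\kappa$ is uncountable;
\item $L$ embeds in $O_G$ for some linear reflexive abelian group $G$ of cardinality $\kappa$;
\item there is a noncommutative ring $R$ of cardinality $\kappa$ such that $R\simeq\End(R^+)$ as rings.
\end{enumerate}
\end{corollary}
\begin{proof}
Assume (1).
Theorem~\ref{thm:scott} applied to $L$ gives (2).
Applied to $L_\eta$, it gives a group $G\simeq\End(G)$ of cardinality $\kappa$ such that the monoid $L_\eta(1)$ embeds in $R:=\End(G)$.
Since $R^+\simeq G$, we have $\End(R^+)\simeq R$ as rings.
The elements $x\vdash x\mathbf I$ and $x\vdash\lambda z.zx$ of $L_\eta(1)$, where $\mathbf I=\lambda y.y$, do not commute: their composites have the distinct normal forms $x$ and $\lambda z.z(x\mathbf I)$.
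This gives (3).

Assume that $\kappa$ is countable.
By Theorem~\ref{thm:countable}, a linear reflexive group of cardinality $\kappa$ identifies the terms $xy$ and $yx$, and has a commutative endomorphism ring.
So (2) fails, and so does (3), because $R^+$ would be linear reflexive.
\end{proof}

\section{An exact representation}
In $\Ab$ the embedding $O\to O_G$ cannot in general be an isomorphism, as Theorem~\ref{thm:countable} already shows for $L$.
The groups of Section~\ref{sec:groups} contain indeterminates that were not in the model.
We now remove them by intersecting two copies of the term algebra built on disjoint sets of indeterminates.

Let $\cat M$ be a small closed multicategory, and let $P$ and $G$ be as in Sections~3 and~4.
Split each $X_A$ into two infinite parts $X^1_A$ and $X^2_A$.
For $z\in\{1,2\}$, let $P_z(A)\subseteq P(A)$ consist of the terms whose indeterminates all lie in the parts with superscript $z$.
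Let $G_z(A)\subseteq G(A)$ be the subgroup generated by $P_z(A)$.
Both $P_z$ and $G_z$ are closed under the operations of $\cat M$, and
\begin{equation}\label{eq:meet}
P_1(A)\cap P_2(A)=\cat M(;A),\qquad G_1(A)\cap G_2(A)=\ZZ[\cat M(;A)],
\end{equation}
where $\ZZ[-]$ denotes the free abelian group.

\begin{lemma}\label{lem:predicate}
Let $y\in X^z_A$ be fresh for $t\in G(A\multimap B)$.
If $ty\in P_z(B)$, then $t\in P_z(A\multimap B)$.
If $ty\in G_z(B)$, then $t\in G_z(A\multimap B)$.
\end{lemma}
\begin{proof}
Write $t=\sum_b w_b\otimes b$ with nonzero coefficients $w_b\in\QQ_p\otimes S$.
By Lemma~\ref{lem:fresh}(1), the terms $by$ in $ty=\sum_b w_b\otimes by$ are distinct.
Moreover, $by\in P_z(B)$ if and only if $b\in P_z(A\multimap B)$.
Both claims follow.
\end{proof}

\subsection{Abelian groups with two subsets}
Let $\Ab_2$ be the category whose objects are abelian groups $H$ with two subsets $H_1,H_2\subseteq H$, and whose morphisms are the homomorphisms that preserve both subsets.
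It is symmetric monoidal closed, by the usual glueing construction \cite{H99}.
The unit is $\ZZ$, with both subsets equal to $\{1\}$.
The tensor product is $H\otimes_\ZZ H'$, with the subsets $\{a\otimes a':a\in H_z,\ a'\in H'_z\}$.
The internal hom is $\Hom(H,H')$, with the subsets $\{h:h(H_z)\subseteq H'_z\}$.
The points of $H$ are the elements of $H_1\cap H_2$.

\begin{theorem}\label{thm:exact}
Every small closed multicategory admits a fully faithful closed multifunctor to $\Ab_2$.
Consequently, an operad is semiclosed for a given pair $r,s$ if and only if, with this structure, it is isomorphic to the endomorphism operad of a linear reflexive object of $\Ab_2$.
\end{theorem}
\begin{proof}
Send $A$ to the group $G(A)$ with the subsets $P_1(A)$ and $P_2(A)$.
This is a multifunctor.
By Lemma~\ref{lem:predicate}, an element $t\in G(A\multimap B)$ maps $P_z(A)$ into $P_z(B)$ if and only if $t\in P_z(A\multimap B)$.
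So the multifunctor is closed, by Proposition~\ref{prop:closed}.
It is bijective on points by \eqref{eq:meet}, and hence fully faithful by Remark~\ref{rem:points}.
The second assertion follows from Lemma~\ref{lem:retracts}.
\end{proof}

\subsection{Sheaves on the real line}
The two subsets can be traded for two points of a connected space.
Let $\Ab(\RR)$ be the symmetric monoidal closed category of sheaves of abelian groups on $\RR$.
Its points are the global sections, and the sections of $F\multimap F'$ over an open set $\Omega$ are the morphisms $F|_\Omega\to F'|_\Omega$.
Since the sets of morphisms of $\Ab(\RR)$ are groups, the structure to be represented is the \emph{linearisation} $\ZZ[\cat M]$.
This is the closed multicategory obtained by replacing each set of morphisms of $\cat M$ by the free abelian group on it.
The linearisation $\ZZ[O]$ of a semiclosed operad is defined in the same way.

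\begin{theorem}\label{thm:sheaves}
For every small closed multicategory $\cat M$ there is a fully faithful closed multifunctor $\ZZ[\cat M]\to\Ab(\RR)$, additive on morphisms.
Consequently, for every semiclosed operad $O$, the semiclosed operad $\ZZ[O]$ is isomorphic to the endomorphism operad of a linear reflexive sheaf of abelian groups on $\RR$.
\end{theorem}
\begin{proof}
Put $G_z(A):=G(A)$ for $z\in\RR\setminus\{1,2\}$.
Let $F(A)$ be the sheaf of locally constant functions $u$ with values in $G(A)$ such that $u(z)\in G_z(A)$ for all $z$ in the domain of $u$.
Its stalk at $z$ is $G_z(A)$, and its group of sections over a nonempty open interval $\Omega$ is $\bigcap_{z\in\Omega}G_z(A)$.
The operations of $\cat M$ act pointwise, and this action extends additively to a multifunctor $F$ on $\ZZ[\cat M]$.

To show that $F$ is closed, let $\Omega$ be a nonempty open interval and let $\theta:F(A)|_\Omega\to F(B)|_\Omega$ be a morphism.
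We must show that $\theta$ is induced by a unique section of $F(A\multimap B)$ over $\Omega$.
On each component of $\Omega\setminus\{1,2\}$ both sheaves are constant.
There $\theta$ is given by a single homomorphism $G(A)\to G(B)$, and hence by a unique element of $G(A\multimap B)$.

Let $z\in\Omega\cap\{1,2\}$, and let $t$ and $t'$ be the elements attached to the two components adjacent to $z$.
An element $a\in G_z(A)$ is a constant section on a small interval around $z$, and $\theta$ sends it to a constant section.
So $ta=\theta_z(a)=t'a$.
Take for $a$ an indeterminate $y\in X^z_A$ that is fresh for $t$ and $t'$.
Lemma~\ref{lem:fresh}(2) gives $t=t'$, and Lemma~\ref{lem:predicate} gives $t\in G_z(A\multimap B)$.
Thus a unique $t\in\bigcap_{z\in\Omega}G_z(A\multimap B)$ induces $\theta$ on all stalks, as required.

By \eqref{eq:meet}, the group of global sections of $F(A)$ is $\ZZ[\cat M(;A)]$.
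So $F$ is fully faithful by Remark~\ref{rem:points}.
The second assertion follows from Lemma~\ref{lem:retracts}.
\end{proof}

\subparagraph*{Further work}
We mention two directions.
The first is the planar calculus \cite{N26}.
Lemma~\ref{lem:fresh} uses exchange to move an indeterminate to the last place, and we do not know whether every planar model embeds in an abelian group.
The second is the exponential modality.
Our theorems apply to the linear structure underlying a model of the ordinary $\lambda$-calculus, but they do not preserve its Cartesian products.
It would be interesting to know for which models of linear logic the embedding can be made compatible with a comonad on $\Ab$ that does not depend on the model.

\appendix
\section{Missing proofs}\label{app:proofs}

\subparagraph*{Proof of Lemma~\ref{lem:retracts}.}
The objects of $\cat M$ are the idempotents of the monoid $O(1)$, and
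\[ \cat M(e_1,\dots,e_n;e):=\{f\in O(n): e(f)=f=f(e_1,\dots,e_n)\}. \]
Composition and permutations are those of $O$, and the identity of $e$ is $e$.
The bound on $|\cat M|$ is clear.

Fix idempotents $a$ and $b$.
For $g\in O(n+1)$ put $g^\sharp:=b(g(1,\dots,1,a))$, so that $g^{\sharp\sharp}=g^\sharp$.
Let $v:=\app^\sharp\in O(2)$ and $d:=s(v)\in O(1)$.
Since $s$ commutes with composition, every $f\in O(n)$ satisfies
\[ d(f)=s(v(f,1))=s(r(f)^\sharp). \]
In particular $d(d)=s(v^\sharp)=d$, so $d$ is an object.
If $d(f)=f$, then $r(f)=r(f)^\sharp$ and $s(r(f))=f$.
If $g^\sharp=g$, then $d(s(g))=s(g^\sharp)=s(g)$ and $r(s(g))=g$.
As $r$ and $s$ commute with composition in the first $n$ arguments, they restrict to mutually inverse bijections between $\cat M(\Gamma;d)$ and $\cat M(\Gamma,a;b)$.
We have $v=r(d)\in\cat M(d,a;b)$, and $v(f,a)=r(f)^\sharp=r(f)$ for $f\in\cat M(\Gamma;d)$.
So $\cat M$ is closed, with $a\multimap b:=d$ and $\ev:=v$.

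Let $U$ be the idempotent $1$, so that $O_U=O$ as operads.
Then $U\multimap U$ is the idempotent $d_0:=s(\app)$, with evaluation $\app$, and $d_0(f)=s(r(f))$ for all $f$.
Take both $\rho$ and $\sigma$ to be $d_0$.
Their composite $\rho\circ\sigma=d_0$ is the identity of $U\multimap U$.
The induced semiclosed structure on $O_U$ is the given one, because
\[ \app(d_0(f),1)=r(s(r(f)))=r(f)\qquad\text{and}\qquad d_0(s(g))=s(r(s(g)))=s(g). \]
If $O$ is extensional, then $d_0=s(r(1))=1$, and $\rho$ is the identity of $U$. \qed

\end{document}
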